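\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\PP}
\newcommand{\CH}{\C{\mathrm H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Hopf hypersurfaces with constant mean curvature in $\CP^n$ and $\CH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact Hopf hypersurface with constant mean curvature in $\CP^n$ is homogeneous, and that in $\CH^n$ the same conclusion holds locally. Examples show that the local statement is false in $\CP^n$. We also determine all compact Hopf hypersurfaces in $\CP^n$, and apply these results to the *-scalar curvature.
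\end{abstract}

\section{Introduction}

The homogeneous Hopf hypersurfaces of $\CP^n$ and $\CH^n$ make up the lists of Takagi \cite{takagi} and Montiel \cite{montiel}. The basic characterization of these lists is due to Kimura \cite{kimura} and Berndt \cite{berndt}: a Hopf hypersurface with constant principal curvatures is an open subset of a homogeneous one. Many later characterizations proceed by showing that some tensorial condition makes all the principal curvatures constant. Hamada \cite{hamada} and Ivey and Ryan \cite{IR} treated the *-Einstein condition in this way, and the latter authors showed that the hypersurfaces with vanishing Hopf principal curvature must be added to Hamada's classification. They also observed \cite[\S5]{IR} that for $n=2$ the whole content of the *-Einstein condition is the constancy of the *-scalar curvature.

When the Hopf principal curvature is nonzero, constant *-scalar curvature is the same as constant mean curvature (see \eqref{rhostar} below). This raises the question of whether the theorems of Kimura and Berndt remain true when only the \emph{sum} of the principal curvatures is assumed constant. For $n=2$ this is elementary. For general $n$, the earlier results known to us need further hypotheses. Miquel \cite{miquel} proved that a compact embedded Hopf hypersurface of constant mean curvature in $\CP^n$ is a geodesic sphere if it lies in a ball of radius less than $\pi/2$ and its Hopf principal curvature satisfies a certain inequality. X.~Wang \cite{wang} studied closed Hopf hypersurfaces by means of an integral formula. Borisenko \cite{borisenko} proved that a compact Hopf hypersurface with generic self-intersections is a tube over a possibly singular algebraic variety in $\CP^n$, and is a geodesic sphere in $\CH^n$.

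In this paper we answer the question. The answer is yes in $\CH^n$ and yes for compact hypersurfaces in $\CP^n$, but no for local hypersurfaces in $\CP^n$. We do not classify the local exceptions.

Throughout, $n\ge2$ and the holomorphic sectional curvature is $4c$ with $c=\pm1$. Hypersurfaces are smooth, connected and immersed, and carry a unit normal field. Our notation for them is that of \cite{NR} and \cite{IR}.

\subsection{Statement of results}

\begin{theorem}\label{mainCP}
The image of a compact Hopf hypersurface with constant mean curvature in $\CP^n$ is a homogeneous hypersurface.
\end{theorem}

\begin{theorem}\label{mainCH}
A Hopf hypersurface with constant mean curvature in $\CH^n$ is an open subset of a horosphere, of a tube over a totally geodesic $\CH^j$ with $0\le j<n$, or of a tube over a totally geodesic $\R\mathrm H^n$.
\end{theorem}

\begin{theorem}\label{examples}
Let $X$ be the Veronese surface in $\CP^5$, or the Segre variety $\CP^2\times\CP^j$ in $\CP^{3j+2}$ with $j\ge2$. The regular part of the tube of radius $\arctan\sqrt2$ over $X$ is a Hopf hypersurface with constant mean curvature and nonconstant principal curvatures.
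\end{theorem}

The first step toward Theorem \ref{mainCP} makes no use of the mean curvature. It shows that the variety in Borisenko's theorem can be taken to be an immersed manifold.

\begin{theorem}\label{structure}
Up to finite coverings, the compact Hopf hypersurfaces in $\CP^n$ are exactly the tubes of radius $r\le\pi/4$ over compact immersed complex submanifolds whose principal curvatures are all less than $\cot r$. Those with Hopf principal curvature zero are the tubes of radius $\pi/4$ over projective subspaces.
\end{theorem}

Combining these theorems with \eqref{rhostar} and \cite[Theorem 1]{IR}, we obtain:

\begin{corollary}
\begin{enumerate}[(i)]
\item A compact Hopf hypersurface with constant *-scalar curvature in $\CP^n$ is homogeneous.
\item The compact *-Einstein Hopf hypersurfaces in $\CP^n$ are the geodesic spheres, the tubes over the complex quadric, and the tubes of radius $\pi/4$ over projective subspaces.
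\item A Hopf hypersurface with constant *-scalar curvature in $\CH^n$ either has Hopf principal curvature zero or is an open subset of a homogeneous hypersurface.
\end{enumerate}
\end{corollary}

We prove Theorem \ref{examples} in \S\ref{basic} and Theorem \ref{structure} in \S\ref{compact}. The proof of Theorem \ref{mainCP} occupies \S\ref{CP}. Following an idea that goes back to Calabi \cite{calabi}, we polarize the mean curvature equation to an identity on pairs of points. The behavior of this identity at its poles forces the focal manifold to coincide with the conjugate of its dual variety, and then determines the constant in the equation. Theorem \ref{mainCH} is proved in \S\ref{CH}.

\section{Basic equations for Hopf hypersurfaces}\label{basic}

Let $M$ be a real hypersurface with unit normal $\xi$, structure vector $W=-\mathrm J\xi$ and shape operator $A$. Let $\varphi$ be the tangential part of $\mathrm J$, and put $H=\tr A$. We have $\nabla_UW=\varphi AU$ and the Codazzi equation
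\begin{equation}\label{codazzi}
(\nabla_UA)Y-(\nabla_YA)U=c\bigl(\ip UW\varphi Y-\ip YW\varphi U+2\ip U{\varphi Y}W\bigr).
\end{equation}
The hypersurface is \emph{Hopf} if $AW=\alpha W$. In that case $\alpha$ is constant, and $C=A-\frac\alpha2$ satisfies
\begin{equation}\label{hopf}
C\varphi C=\Bigl(\frac{\alpha^2}4+c\Bigr)\varphi\qquad\text{on }W^\perp
\end{equation}
(see \cite{NR}). The *-Ricci tensor is $S^*=-2nc\varphi^2-(\varphi A)^2$ by \cite[Theorem 2]{IR}. Taking the trace and using \eqref{hopf}, we get
\begin{equation}\label{rhostar}
\rho^*=\alpha(H-\alpha)+2(n-1)(2n+1)c .
\end{equation}

\subsection{Tubes over complex submanifolds}

Suppose that $\alpha=2\cot2r$ and $c=1$, or that $\alpha=2\coth 2r$ and $c=-1$. The focal map $\exp(r\xi)$ has kernel spanned by $W$ and the principal vectors in $W^\perp$ with principal curvature $\cot r$ (respectively $\coth r$). Where it has constant rank, its image is locally a complex submanifold $X$, and $M$ lies on the tube of radius $r$ over $X$ \cite{CR,montiel}.

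Let $X$ have complex dimension $d$ and codimension $k=n-d$. Write its principal curvatures for a given unit normal as $\pm\sqrt{\mu_1},\dots,\pm\sqrt{\mu_d}$. In $\CP^n$, put $\mu_i=\tan^2\theta_i$ with $0\le\theta_i<\pi/2$. The principal curvatures of the tube on $W^\perp$ are then
\begin{equation}\label{tube}
\cot r\quad(2k-2\text{ times}),\qquad -\tan(r\pm\theta_i)\quad(1\le i\le d).
\end{equation}
With $s=\cot^2r$, this gives
$$H=\alpha+(2k-2)\cot r-2\cot r\sum_i\frac{1+\mu_i}{s-\mu_i}.$$
In $\CH^n$ the principal curvatures on $W^\perp$ are $\coth r$ and $(\tanh r\pm\sqrt{\mu_i})/(1\pm\sqrt{\mu_i}\tanh r)$. With $s=\coth^2r$, we get
$$H=\alpha+(2k-2)\coth r+2\coth r\sum_i\frac{1-\mu_i}{s-\mu_i}.$$
In both spaces, therefore, $H$ is constant if and only if
\begin{equation}\label{CMC}
\sum_{i=1}^d\frac{\mu_i}{s-\mu_i}=\kappa
\end{equation}
for some constant $\kappa$.

\subsection{Non-homogeneous examples}

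\begin{proof}[Proof of Theorem \ref{examples}]
The Veronese surface is $\{[u\otimes u]\}\subset\PP(S^2\C^3)$. At $e_0\otimes e_0$ the normal space consists of the symmetric $2\times2$ matrices $w$ on $\operatorname{span}\{e_1,e_2\}$. In the orthonormal tangent basis $(e_0\otimes e_i+e_i\otimes e_0)/\sqrt2$, the second fundamental form in the direction $w$ has matrix $\bar w$. So the pairs $(\mu_1,\mu_2)$ that occur are all the nonnegative pairs with $\mu_1+\mu_2=1$. For $r=\arctan\sqrt2$ we have $s=\frac12$, and
$$\frac{\mu_1}{s-\mu_1}+\frac{\mu_2}{s-\mu_2}=-2$$
except where $\mu_1=\mu_2$, which is the singular set of the tube.

For the Segre variety, a unit normal is a $2\times j$ matrix of norm one. The $\mu_i$ are its two squared singular values, each taken twice, together with zeros. The same calculation gives $\kappa=-4$. In both cases \eqref{tube} shows that the principal curvatures vary.
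\end{proof}

\section{Compact Hopf hypersurfaces in $\CP^n$}\label{compact}

Choose the normal so that $\alpha=2\cot2r\ge0$, with $0<r\le\pi/4$. The next argument is in the spirit of Hilbert's lemma for surfaces and of Ros's maximum principle for K\"ahler submanifolds \cite{ros}.

\begin{lemma}\label{hilbert}
If $M$ is compact, every principal curvature on $W^\perp$ is either equal to $\cot r$ or less than $\alpha/2$.
\end{lemma}

\begin{proof}
By \eqref{hopf}, if $U\in W^\perp$ is principal with curvature $\lambda$, then $Y=\varphi U$ is principal with curvature $\nu$, where
\begin{equation}\label{partner}
(\lambda-\tfrac\alpha2)(\nu-\tfrac\alpha2)=\tfrac{\alpha^2}4+1=(\cot r-\tfrac\alpha2)^2 .
\end{equation}
So it is enough to show that the maximum $\lambda$ of $\ip{AU}U$, over all unit vectors in the bundle $W^\perp$, is at most $\cot r$. Suppose it is larger, and let it be attained at $U$. Then $\lambda>\nu>\alpha/2\ge0$.

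Give $W^\perp$ the connection obtained from $\nabla$ by projection; $\varphi$ is parallel for this connection. For $Z,E\in\{U,Y\}$, transport $E$ in parallel along the geodesic with initial velocity $Z$, and let $\sigma(Z,E)$ be the second derivative of $\ip{AE}E$ at the initial point. We have $\nabla_ZE=-\ip E{\varphi AZ}W$ and $(\nabla_ZA)W=(\alpha-A)\varphi AZ$. Hence
\begin{equation}\label{sigma}
\sigma(Z,E)=\ip{(\nabla^2_{Z,Z}A)E}E+2\ip E{\varphi AZ}^2(\ip{AE}E-\alpha).
\end{equation}

By maximality, $\sigma(U,U)\le0$, $\sigma(Y,U)\le 0$, and $\ip{(\nabla_ZA)U}U=0$ for every $Z$. By \eqref{codazzi}, the last equation says that $(\nabla_UA)U$ has no component in $W^\perp$. Thus, in a parallel frame along the geodesic tangent to $U$, we have $\dot CU=0$ at the initial point. Differentiating \eqref{hopf} twice gives $\ddot C\varphi C+2\dot C\varphi\dot C+C\varphi\ddot C=0$. Applying this to $U$ and taking the product with $Y$, we find
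$$(\lambda-\tfrac\alpha2)\,\sigma(U,Y)+(\nu-\tfrac\alpha2)\,\sigma(U,U)=0 .$$
So $\sigma(U,Y)\ge0$, and therefore $\sigma(Y,U)-\sigma(U,Y)\le0$.

We now compute this difference. For all tangent vectors $E$ and $Z$, equation \eqref{codazzi} gives
$$\ip{(\nabla_EA)Z}E-\ip{(\nabla_ZA)E}E=3\ip EW\ip E{\varphi Z}.$$
Differentiating, we get
\begin{align*}
\ip{(\nabla^2_{Y,U}A)U}Y-\ip{(\nabla^2_{Y,Y}A)U}U&=3\nu,\\
\ip{(\nabla^2_{U,Y}A)U}Y-\ip{(\nabla^2_{U,U}A)Y}Y&=3\lambda .
\end{align*}
By the Ricci identity and the Gauss equation, the first term of the first line exceeds that of the second by $(\lambda-\nu)(\lambda\nu+4)$. Using \eqref{sigma} and $\alpha(\lambda+\nu)=2\lambda\nu-2$, we obtain
\begin{align*}
\sigma(Y,U)-\sigma(U,Y)&=(\lambda-\nu)(\lambda\nu+7)+2\nu^2(\lambda-\alpha)-2\lambda^2(\nu-\alpha)\\
&=3(\lambda-\nu)(\lambda\nu+1).
\end{align*}
This is positive, which is a contradiction.
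\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{hilbert} and continuity, the multiplicity of $\cot r$ on $W^\perp$ is constant. So the focal map has constant rank, and each point of $M$ determines a germ of a $d$-dimensional complex submanifold. The space of all such germs in $\CP^n$ is a Hausdorff complex manifold, and the map from $M$ to it is continuous and open. Its image $X$ is thus a compact connected complex manifold. It is immersed in $\CP^n$, and is the normalization of its image.

The natural map from $M$ to the unit normal bundle of $X$ is a local diffeomorphism, hence a finite covering. By \eqref{tube} and Lemma \ref{hilbert}, $\tan(\theta_i-r)<\cot 2r$. This says that $\sqrt{\mu_i}<\cot r$. Conversely, \eqref{tube} shows that every tube of the kind described is a compact immersed Hopf hypersurface.

If $\alpha=0$, we may apply Lemma \ref{hilbert} to both normals. The principal curvatures on $W^\perp$ are then $\pm1$, so every $\theta_i$ is zero and $X$ is a projective subspace.
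\end{proof}

\section{Constant mean curvature in $\CP^n$}\label{CP}

By Theorem \ref{structure} and Kimura's theorem, Theorem \ref{mainCP} follows from the next result.

\begin{prop}\label{key}
Let $X$ be a compact connected complex manifold, immersed generically injectively in $\CP^n$, and let $s>1$. Suppose that for every unit normal we have $\mu_i<s$ for all $i$, and that \eqref{CMC} holds. Then the $\mu_i$ are constant.
\end{prop}

This is clear if $d\le1$ or if $X$ is linear. We therefore assume that $d\ge 2$ and that $X$ is not linear, so that $\kappa>0$.

\subsection{Projective duality and polarization}

Let $V=\C^{n+1}$, and write the pairing of $V$ with $V^*$ as a dot product. Annihilators are denoted by $\perp$. We use the same letter for a point of projective space and for a vector representing it. The word ``general'' refers to a dense Zariski open set.

For $x\in X$, let $T_x\subset V$ be the affine tangent space, of dimension $d+1$, and let $N_x=T_x^\perp\subset V^*$. For $w\in N_x$, the second fundamental form is the symmetric bilinear form on $T_x$ given by
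\begin{equation}\label{II}
\II_w(\dot x,\eta)=\dot\eta\cdot w=-\eta\cdot\dot w ,
\end{equation}
where $\eta(t)\in T_{x(t)}$ and $w(t)\in N_{x(t)}$ along a curve $x(t)$. Let $\Lambda=\{(x,w):w\in\PP(N_x)\}$. This is a manifold of dimension $n-1$, and its image in $\PP(V^*)$ is the dual variety $X^*$. By \eqref{II}, the numbers $\mu_1,\dots,\mu_d$, together with $\infty$ taken $k-1$ times, are the eigenvalues of the Hermitian form induced on $\Lambda$ by $\PP(V^*)$ relative to the one induced by $\PP(V)$.

We need the following standard facts.
\begin{itemize}
\item \emph{Reflexivity} \cite{tevelev}. The image of $\Lambda$ in $\PP(V)\times\PP(V^*)$ is also the conormal variety of $X^*$. For general $w\in X^*$, the fiber of $\Lambda$ over $w$ is the linear space $\PP(L_w)$, where $L_w=(T_wX^*)^\perp$. Its dimension is $\delta=n-1-\dim X^*$. At each of its points, $\II_w$ has kernel $L_w$ and rank $h=d-\delta$. Note that $h\ge1$ and $\dim X^*=h+k-1$.
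\item \emph{Landman's parity theorem} \cite{ein}. If $\delta>0$, then $h$ is even. (On a line in $\PP(L_w)$, the form $\II_w$ is a nondegenerate $\OO(1)$-valued form on the normal bundle of $\PP(L_w)$ in $X$. Now take degrees.)
\item \emph{Fulton--Hansen} \cite{FH}. If $2d>n$, then $X$ is embedded.
\item \emph{Zak} \cite{zak}. If $X$ is embedded, its Gauss map is finite and $\dim X^*\ge d$.
\end{itemize}

The Hermitian form gives a conjugate-linear isomorphism $v\mapsto\bar v$ between $V$ and $V^*$, which we call conjugation. It takes $X$ to a variety $X'\subset\PP(V^*)$ and $X^*$ to $X'^*\subset\PP(V)$. Objects attached to $X'$ will carry primes. For $p=(x,w)\in\Lambda$ and $q=(x',w')\in\Lambda'$, put
$$f=x\cdot x',\qquad g=w'\cdot w,$$
and let $\Gamma$ be the matrix of the pairing between $T_x$ and $T_{x'}$. It is invertible exactly when the pairing between $N_{x'}$ and $N_x$ is nondegenerate. Define an endomorphism of $T_x$ by
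$$Q=\frac fg\,Q_0,\qquad Q_0=\Gamma^{-T}\,\II'_{w'}\,\Gamma^{-1}\,\II_w .$$
The endomorphism $Q$ does not depend on the choice of representatives. For $q=\bar p$, its eigenvalues are $0,\mu_1,\dots,\mu_d$. The points $(p,\bar p)$ form a totally real submanifold of maximal dimension in $\Lambda\times\Lambda'$. Hence \eqref{CMC} extends to an identity of rational functions,
\begin{equation}\label{polar}
\tr Q(s-Q)^{-1}=\kappa\qquad\text{on }\Lambda\times\Lambda' .
\end{equation}

\subsection{The case of codimension one}

Let $k=1$. Then $X$ is embedded, and $\Gamma$ is invertible wherever $g\ne0$. At a pair with $f=0$ and $g\neq0$ we would have $Q=0$, contradicting $\kappa>0$. So $g$ vanishes wherever $f$ does.

Fix $(x',w')\in\Lambda'$. The hyperplane $x'$ is tangent to $X$ at only finitely many points. At every other point $x$ of the section $X\cap x'^\perp$, the tangent space $T_x\cap x'^\perp$ contains $w'$. The section is therefore a cone with vertex $w'$, and $w'\in X$. Thus $X'^*=X$.

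If $X$ has degree $a$, its dual has degree $a(a-1)^d$, so $a=2$. Now $w$ is linear in $x$, and $g$ is a bilinear form in $(x,x')$ that vanishes on $X\times X'$ wherever $f$ does. Each hyperplane section of $X$ spans its hyperplane, so $g$ is a constant multiple of $f$. Then $|w|^2/|x|^2$ is constant, the two Hermitian forms on $\Lambda$ agree, and every $\mu_i$ equals $1$.

\subsection{Self-duality in higher codimension}

From now on $k\ge2$. The pairs $(p,q)$ with $\Gamma$ invertible and $g=0$ form an irreducible hypersurface $\widetilde D$ in an open subset of $\Lambda\times\Lambda'$. It dominates $\Lambda$, $\Lambda'$ and $X\times X'$. The closure $D$ of its image in $X^*\times X'^*$ is therefore an irreducible hypersurface that dominates both factors. It is invariant under the conjugation $(w,w')\mapsto(\bar w',\bar w)$, so every statement about $D$ has a counterpart with primed and unprimed objects exchanged. For general $(w,w')\in D$, put
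$$K=L_w\cap L_{w'}^\perp,\qquad K'=L_{w'}\cap L_w^\perp,\qquad m=\dim K=\dim K' .$$

\begin{lemma}\label{degenerate}
We have $1\le m\le\delta$, and $h$ is even. Moreover $w\notin L_{w'}$ and $w'\notin L_w$.
\end{lemma}

\begin{proof}
Consider a general point of $\widetilde D$. There $f\ne0$, so $m\le\delta$. Suppose that $m=0$. The image of $\Gamma^{-1}\II_w$ is $T_{x'}\cap L_w^\perp$, which is complementary to $\ker\II'_{w'}=L_{w'}$. So the image of $Q_0$ is $T_x\cap L_{w'}^\perp$, which is complementary to $L_w$. Hence $Q_0$ has exactly $h$ nonzero eigenvalues. As we approach this point from $g\neq0$, $h$ eigenvalues of $Q$ tend to infinity, and the others are zero because $\operatorname{rank}Q\le h$. Then \eqref{polar} gives $\kappa=-h$, a contradiction. So $\delta\ge m\geq1$, and $h$ is even.

For general $w$, the fiber $D_w=\{w':(w,w')\in D\}$ has dimension $h+k-2\ge k$. If $w\in L_{w'}$ held generically, $D_w$ would lie in the finitely many spaces of dimension $k-1$ conormal to $X'$ at the point $w$. This is impossible. The last assertion follows by conjugation.
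\end{proof}

Put $S=K+\C w'$ and $S'=K'+\C w$. By Lemma \ref{degenerate}, $D_w$ is smooth at $w'$, with affine tangent space $T_{w'}X'^*\cap w^\perp=(L_{w'}+\C w)^\perp$. Consider the projection of $D_w$ to $\PP(V/L_w)$. Near $w'$ it has constant rank, and its fiber through $w'$ is an $m$-dimensional manifold with affine tangent space $S$. We call this fiber the \emph{leaf}. The annihilator of the tangent space to the image is
$$(L_{w'}+\C w)\cap L_w^\perp=S'.$$
So $S'$ stays constant as $w'$ moves along the leaf, and $K'=S'\cap L_{w'}$ is a hyperplane in $S'$.

Call $u\in X$ and $u'\in X'$ \emph{mutually normal} if $u'\in N_u$ and $u\in N_{u'}$. At least one of the following holds for general $(w,w')\in D$.
\begin{enumerate}[(a)]
\item The hyperplane $K'\subset S'$ varies along the leaf.
\item Every $u\in\PP(K)$ and $u'\in\PP(K')$ are mutually normal.
\end{enumerate}
Indeed, suppose $K'$ is constant along the leaves, and let $u'\in K'$. Then the leaf lies in $\PP(N_{u'})$, so $K\subset N_{u'}$. Conjugation gives the other half of (b).

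In case (a), the varying hyperplanes $\PP(K')$ all lie in $X'$, so
\begin{equation}\label{linear}
\PP(S')\subset X'\qquad\text{and, by conjugation,}\qquad\PP(S)\subset X .
\end{equation}

\begin{lemma}\label{selfdual}
The manifold $X$ is embedded and $X^*=X'$. Statement {\rm(a)} holds and {\rm(b)} does not.
\end{lemma}

\begin{proof}
We first show that $X^*\subset X'$. In case (a) this follows from \eqref{linear}, since $w\in S'$. So assume (b). Let $R\subset X\times X'$ be the closure of the union of the sets $\PP(K)\times\PP(K')$. It is irreducible.

\smallskip\noindent\emph{Step 1: the dimension of $R$.}
Let $R_1\supset R$ be any irreducible variety of mutually normal pairs, and let
$$\widetilde R_1=\{(u,u',w,w'):(u,u')\in R_1,\ w\in\PP(N_u),\ w'\in\PP(N_{u'})\}.$$
The closure of its image in $X^*\times X'^*$ is irreducible and contains $D$. At a general point of $\widetilde R_1$, the points $w$ and $w'$ are therefore each general. There we have $u\in L_w$, and $u$ annihilates $L_{w'}\subset T_{u'}$. So the pairing between $L_w$ and $L_{w'}$ is degenerate. It is nondegenerate when $w'=\bar w$, so the closure of the image is a proper subvariety, and hence equals $D$. The same reasoning shows that the general fiber is $\PP(K)\times\PP(K')$. Counting dimensions, we get
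\begin{equation}\label{dimR}
\dim R_1=(2\dim X^*-1)+2(m-1)-2(k-1)=2h+2m-3 .
\end{equation}
Thus $R$ is an irreducible component of the variety of mutually normal pairs, of dimension $2h+2m-3$. Since $g=0$ on $D$, we also have
\begin{equation}\label{NN}
N_{u'}\cdot N_u=0,\quad\text{that is,}\quad N_u\subset T_{u'},\qquad\text{for }(u,u')\in R .
\end{equation}

\smallskip\noindent\emph{Step 2: an upper bound for the fibers.}
Let $Z$ be the projection of $R$ to $X$, and let $e=\dim R-\dim Z$. Take a general point $(u,u',w,w')$ of $\widetilde R$. The fiber $R_u$ of $R$ over $u$ lies in $\PP(N_u)$. Let $F\subset N_u$ be its affine tangent space at $u'$, of dimension $e+1$. Differentiating \eqref{NN} along $R_u$ and using \eqref{II}, we get $\II'_{w'}(F,N_u)=0$.

The form $\II'_{w'}$ has rank $h$, and its kernel meets $N_u$ inside $L_{w'}\cap L_w^\perp=K'$. Hence $(e+1-m)+(k-m)\le h$, that is,
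\begin{equation}\label{ebound}
e\le h+2m-1-k .
\end{equation}
By \eqref{dimR}, $\dim Z\ge h+k-2=\dim X^*-1$. Now $Z$ lies in both $X$ and $X'^*$. If $\dim Z=\dim X^*$, then $X'^*\subset X$, which is the conjugate of what we want. Otherwise $\dim Z=h+k-2$, and equality holds in \eqref{ebound}. As $h$ is even, this gives
\begin{equation}\label{parity}
e\equiv k-1\pmod 2 .
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound for the fibers.}
Consider the variety of pairs $(u',u)\in\Lambda'$ with $u$ in the image of $Z$ in $\PP(V)$. It contains $R$. Every fiber of $\Lambda'\to X'^*$ has dimension at least $\delta$ at each point, and $R$ dominates $Z$. So this variety has a component $\Sigma$ containing $R$ with $\dim\Sigma\ge\dim Z+\delta$.

On $\Sigma$ we have $u\cdot u'=0$ and $u\cdot du'=0$, and hence $du\cdot u'=0$. Thus $u'$ annihilates the tangent space to $Z$ at $u$, wherever $Z$ is smooth. Near a general point of $R$ we may regard $Z$ as a submanifold of one branch of $X$. The further condition $u'\in N_u$ then amounts to $d-\dim Z$ equations on $\Sigma$. Its solutions are mutually normal pairs, so by Step 1
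$$\dim R\ge\dim Z+\delta-(d-\dim Z)=2\dim Z-h .$$
Therefore $e\ge\dim Z-h=k-2$. Since $e\le k-1$, the congruence \eqref{parity} forces $e=k-1$. So $\PP(N_u)\subset X'$. As $w\in N_u$ is a general point of $X^*$, we have $X^*\subset X'$ in this case too.

\smallskip
In all cases $\dim X^*\le d$, that is, $k-1\le\delta$. Then $2d=d+h+\delta>n$, so $X$ is embedded. Zak's inequality now gives $X^*=X'$ and $\delta=k-1$. By reflexivity, the variety of mutually normal pairs is all of $\Lambda$. It is irreducible, of even dimension $n-1=h+2\delta$. If (b) held, this would contradict \eqref{dimR}. So (b) fails and (a) holds.
\end{proof}

\subsection{The value of the constant}

Now that $X^*=X'$, we have $x'\in N_x$ if and only if $x\in N_{x'}$. Also $\PP(N_{x'})\subset X$ for every $x'$. If $x$ and $x'$ are mutually normal, then $\PP(N_{x'})$ is a linear space in $X$ through $x$. So
\begin{equation}\label{NN2}
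N_{x'}\subset T_x,\quad\text{that is,}\quad N_{x'}\cdot N_x=0,\qquad\text{for mutually normal }x,x' .
\end{equation}

We regard $D$ as a component of $\{f=0\}$ in $X\times X'$, writing $(x,x')$ for $(w',w)$. At a general point of $D$ we then have
$$K=T_x\cap N_{x'},\quad K'=T_{x'}\cap N_x,\quad S=K+\C x,\quad S'=K'+\C x' .$$
Thus $K$ and $K'$ are the kernels both of $\Gamma$ and of the pairing between $N_{x'}$ and $N_x$. By \eqref{linear}, the leaves through $x$ and $x'$ are open subsets of $\PP(S)$ and $\PP(S')$.

\begin{lemma}\label{bform}
There is a bilinear form $b$ on $S\times S'$ such that $b(x,x')=1$ and $b(K,x')=b(x,K')=0$, and such that $b(y,y')=0$ implies that $y$ and $y'$ are mutually normal. It is nondegenerate on $K\times K'$.
\end{lemma}

\begin{proof}
Consider the closed set of mutually normal pairs in $\PP(S)\times\PP(S')$. Its fibers over points near $x$ are hyperplanes, which vary by (a). The same is true of its fibers over points near $x'$. It therefore contains a divisor of bidegree $(1,1)$, whose equation $b$ has rank at least two. The fibers over $x$ and $x'$ are $\PP(K')$ and $\PP(K)$, which gives the normalization. In particular $b\ne0$ on $K\times K'$, and we are done if $m=1$.

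Let $m\ge2$. Consider the smooth irreducible variety of quadruples $(u,u',y,y')$ with $u,u'$ mutually normal, $y\in\PP(N_{u'})$ and $y'\in\PP(N_u)$. By \eqref{NN2}, its projection to $(y,y')$ lies in $\{f=0\}$. Its fiber over a general $(x,x')\in D$ is the set of mutually normal pairs in $\PP(K)\times\PP(K')$. This set contains the hypersurface $b=0$, so the image of the projection is $D$. By generic smoothness the fiber is smooth, and it is a proper subset because (b) fails. So the hypersurface $b=0$ in $\PP(K)\times\PP(K')$ is smooth, which means that $b$ is nondegenerate there.
\end{proof}

\begin{lemma}\label{sections}
Let $v\in K$ and $v'\in K'$ be general. Any $w\in N_x$ and $w'\in N_{x'}$ extend to local sections $w(t)\in N_{x+tv}$ and $w'(t')\in N_{x'+t'v'}$ such that
\begin{equation}\label{product}
w'(t')\cdot w(t)=\bigl(1+tt'\,b(v,v')\bigr)\,w'\cdot w .
\end{equation}
The extension of $w$ can be chosen independently of $w'$, and vice versa.
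\end{lemma}

\begin{proof}
Let $\ell\subset X$ be the line through $x$ and $v$, and let $\ell'\subset X'$ be the line through $x'$ and $v'$. Let $\iota$ be the degree of the tangent bundle of $X$ on $\ell$.

Keeping $x$ fixed, let $x'$ and $v\in\PP(K)$ vary. These pairs form a family of dimension $d+m-2$. Those that give one line $\ell$ form a family of dimension at most $k$, because $v\in\ell$ and $x'\in\PP(N_v)$. So $\ell$ moves in a family of lines through $x$ of dimension at least $d+m-2-k$. A line through a general point is free, and its deformations through that point have dimension $\iota-2$ \cite[II.3]{kollar}. Hence $\iota\ge d+m-k$.

Define a vector bundle of rank $k-m$ on $\ell$ by $\E_y=N_y/\ker b(y,\cdot)$. On $\ell$, the bundle $N$ has degree $\iota-d-1$, and the kernel has degree $-1$. Thus
$$\deg\E=\iota-d\ge-(k-m).$$
Define $\E'$ on $\ell'$ in the same way. For $y\in\ell$ and $y'\in\ell'$ we have $S\subset T_y$ and $S'\subset T_{y'}$. So the pairing of $N_{y'}$ with $N_y$ descends to a pairing $G$ of $\E'$ with $\E$. It is nondegenerate at $(x,x')$, and by \eqref{NN2} it vanishes where $b=0$.

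Hence $G=b\,G_0$, where $G_0$ is a pairing of $\E'(1)$ with $\E(1)$. Its determinant is a nonzero section of a line bundle on $\ell\times\ell'$ whose two degrees are nonpositive. So this determinant vanishes nowhere. Fixing one variable at a time, we see that $\E(1)$ and $\E'(1)$ are trivial, and then $G_0$ is a constant matrix. Since $b(x+tv,x'+t'v')=1+tt'b(v,v')$, lifts of the constant sections satisfy \eqref{product}.
\end{proof}

\begin{lemma}\label{value}
We have $\kappa=2m/(s-1)$ and $2m\le h$.
\end{lemma}

\begin{proof}
Since $m\le\delta<k$, we can choose $w\in N_x$ and $w'\in N_{x'}$ with $g\ne0$. Choose complements $T_x=K\oplus E$ and $T_{x'}=K'\oplus E'$. The restriction $\Gamma_1$ of $\Gamma$ to $E\times E'$ is invertible. By \eqref{linear}, $\II_w$ vanishes on $K\times K$ and $\II'_{w'}$ vanishes on $K'\times K'$. Let $a$ and $a'$ be their blocks on $K\times E$ and $K'\times E'$, and write $b$ for the matrix of $b$ on $K\times K'$.

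Differentiating \eqref{product} at $t=t'=0$ shows that $\dot w\in T_{x'}$, that $\dot w'\in T_x$, and that $\dot w'\cdot\dot w=g\,b(v,v')$. By \eqref{II}, the covectors $\II_w(v,\cdot)$ and $\II'_{w'}(v',\cdot)$ are given by pairing with $-\dot w$ and $-\dot w'$. Therefore
\begin{equation}\label{aa}
a\,\Gamma_1^{-T}a'^{\,T}=g\,b .
\end{equation}

Keep $q=(x',w')$ fixed, and move $p=(x,w)$ along a curve with $f=\tau$. This is possible because $x'\notin N_x$. Extend bases of $K$ and $E$ to a frame of $T_{x(\tau)}$. For $v\in K$ and $v'\in K'$, Lemma \ref{bform} shows that $v'-t\,b(v,v')x'$ lies in $N_{x+tv}$. By \eqref{II}, it follows that
$$\frac{d}{d\tau}\Big|_{0}v(\tau)\cdot v'=\II_{v'}(\dot x,v)=b(v,v')\,\dot x\cdot x'=b(v,v').$$
Let $\Delta$ be the diagonal matrix with entries $\tau^{1/2}$ on the first block and $1$ on the second. As $\tau\to0$,
$$\Delta^{-1}\Gamma\Delta^{-1}\to\begin{pmatrix}b&0\\0&\Gamma_1\end{pmatrix},\qquad
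\tau^{1/2}\Delta^{-1}\II_w\Delta^{-1}\to\begin{pmatrix}0&a\\a^T&0\end{pmatrix},$$
and similarly for $\II'_{w'}$. Hence
$$\Delta Q\Delta^{-1}\to\frac1g\begin{pmatrix}b^{-T}a'\,\Gamma_1^{-1}a^T&0\\0&\Gamma_1^{-T}a'^{\,T}b^{-1}a\end{pmatrix}.$$
By \eqref{aa}, each diagonal block of the limit has the eigenvalue $1$ with multiplicity $m$, and no other nonzero eigenvalue. The lemma follows from \eqref{polar} and the bound $\operatorname{rank}Q\le h$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
Since $X^*=X'$, the map $(x,w)\mapsto(\bar w,\bar x)$ is an antiholomorphic involution of $\Lambda$. It exchanges the two Hermitian forms, and so replaces their relative eigenvalues by the reciprocals. Thus at every point exactly $k-1=\delta$ of the $\mu_i$ vanish. If $\mu_1,\dots,\mu_h$ are the others, then their reciprocals are the nonzero values at the image point. In particular $1/\mu_i<s$. Adding \eqref{CMC} at the two points, we get
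$$2\kappa=\sum_{i=1}^h\sum_{j\ge1}\frac{\mu_i^{\,j}+\mu_i^{-j}}{s^j}\ \ge\ \frac{2h}{s-1},$$
with equality only if $\mu_1=\dots=\mu_h=1$. By Lemma \ref{value}, equality holds. This proves Proposition \ref{key}, and with it Theorem \ref{mainCP}.
\end{proof}

\section{Constant mean curvature in $\CH^n$}\label{CH}

We now prove Theorem \ref{mainCH}. A hypersurface of constant mean curvature is real analytic. By Berndt's theorem, it is thus enough to find an open subset on which the principal curvatures are constant. Choose the normal so that $\alpha\ge0$.

Give $\C^{n+1}$ a Hermitian form $\ip\cdot\cdot$ of signature $(n,1)$, linear in the first variable. Let $\widehat M$ be the lift of $M$ to the quadric $\ip xx=-1$, and identify tangent and normal vectors with their horizontal lifts. Then
\begin{equation}\label{dxi}
d\xi(U)=-AU\quad(U\in W^\perp),\qquad d\xi(W)=-\alpha W+ix,\qquad W=-i\xi .
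\end{equation}

\subsection{The case $\alpha>2$}

An open subset of $M$ lies on a tube over a complex submanifold $X$, and \eqref{CMC} holds on an open set of normals. We show that $X$ is totally geodesic. Assume $d\ge1$, and write $X$ as a graph $z=(t,y(t))$, $t\in\C^d$, in the unit ball. Let $\Z$ be the Zariski closure of the set of $2$-jets $(t,y,\partial y,\partial^2y)$ of $X$. It is an irreducible affine variety.

Each point of $\Z$ determines a vector $x=(1,z)$, an affine tangent space $T$, and second fundamental forms $\II_w$ for $w\in T^\perp$. Put $f=1-|z|^2$. Where $T$ has signature $(d,1)$, let $\Gamma$ be its Gram matrix and define
$$Q=\frac f{\ip ww}\,\Gamma^{-T}\,\overline{\II}_w\,\Gamma^{-1}\,\II_w .$$
For $f>0$ the eigenvalues of $Q$ are nonnegative, and at jets of $X$ they are $0,\mu_1,\dots,\mu_d$. After clearing denominators, \eqref{CMC} becomes a polynomial identity in the jet, the coordinates of $w$, and their conjugates. It remains true when $t$ and $\bar t$ are treated as independent variables. Hence $\tr Q(s-Q)^{-1}=\kappa$ at all points of $\Z$ where the left side is defined.

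At a jet of $X$ that is a smooth point of $\Z$, the variety $\Z$ has a tangent vector $D$ with $Dz=(e_1,\partial_1y)$. This is a linear condition on $D$, and it is solvable on a Zariski dense set. So there is a regular vector field $D$ with this property on a smooth Zariski open set $\Z^\circ$. Note that
$$D\bar Df=-|Dz|^2\le-1 .$$

The function $t_1$ is unbounded on $\Z^\circ$, so $f$ takes both signs on this connected manifold. Thus $f$ changes sign across some smooth real hypersurface $\Sigma$, along which it vanishes to a constant odd order. This order is $1$, since $D\bar Df\ne0$. If $Df$ vanished identically on $\Sigma$, then $D$ would be tangent to $\Sigma$ and $\bar Df$ would vanish there. This would give $D\bar Df=0$. So there is a point of $\Z^\circ$ where $f=0$ and $Df\ne0$.

At this point $T$ contains the null vector $x$ and a vector not orthogonal to $x$. So $T$ has signature $(d,1)$, and $Q=0$ for every $w$. Therefore $\kappa=0$. At nearby points with $f>0$, the eigenvalues of $Q$ lie in $[0,s)$, and so they must all be zero. Thus $\partial^2y=0$ on an open subset of $\Z$, and hence on all of $\Z$. So $X$ is totally geodesic.

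\subsection{The case $\alpha=2$}

Here $C=A-1$ satisfies $C\varphi C=0$, so $\im C$ is a totally real subspace of $W^\perp$. Work on an open set where $C$ has constant rank $j$. If $j=0$ we are done, so suppose that $j\ge1$.

The vector $z=x+\xi$ is null. By \eqref{dxi}, for $U\in W^\perp$ and real $a,b$,
$$dz(U+aW+b\,ix)=-CU+(a+b)\,iz .$$
So $z$ has rank $j+1$ on $\widehat M$. Let $z(u)$, $u\in\R^j$, be a submanifold of its image transverse to $iz$, and denote partial derivatives by subscripts. At a point $x$ over $z(u)$ we have $z_l=e_l+\tau_l\,iz$, where the $e_l$ form a basis of $\im C$ and $\ip x{z_l}=i\tau_l$. The matrix $G_{lm}=\ip{z_l}{z_m}=\ip{e_l}{e_m}$ is real and positive definite. Since $\ip z{z_l}=0$, we have $\ip z{z_{lm}}=-G_{lm}$.

The fiber of $\widehat M$ over $z(u)$ has dimension $2n-1-j$. It is therefore open in the manifold
$$P_u=\{x:\ip xx=-1,\ \ip xz=-1,\ \re\ip x{z_l}=0\text{ for all }l\},$$
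which has the same dimension. Differentiate $\re\ip x{z_l}=0$ along a tangent vector to $\widehat M$ that $dz$ maps to $z_m$. This gives
$$\ip{C^{-1}e_l}{e_m}=B_{lm},\qquad B_{lm}=\re\ip x{z_{lm}}-\tau_l\tau_m ,$$
where $C^{-1}$ is the inverse on $\im C$. Hence $H-2n=\tr C=\tr(B^{-1}G)$.

Fix a point $x_0$ of the fiber and a unit vector $e\in\im C$ at $x_0$. The curve $x_0+t\,ie+\frac12t^2z$ lies in $P_u$. Along it,
$$B_{lm}=-t^2\bigl(\tfrac12G_{lm}+\ip e{e_l}\ip e{e_m}\bigr)+O(t).$$
So $\tr(B^{-1}G)$ is a rational function of $t$ that is negative for large $t$ and tends to zero. But it is constant for small $t$. This contradiction shows that $j=0$.

\subsection{The case $\alpha<2$}

Write $\alpha=2\cos\theta$ with $0<\theta\le\pi/2$, and put $\lambda=e^{i\theta}$ and $N=n-1$. We use the null vectors $z=x+\lambda\xi$ and $z'=x+\bar\lambda\xi$, which underlie Ivey's d'Alembert formula \cite{ivey}. By \eqref{dxi}, $dz(W)=i\lambda z$, and $dz(U)=U-\lambda AU$ for $U\in W^\perp$.

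By \eqref{hopf}, $W^\perp$ has a unitary basis $U_1,\dots,U_N$ with $AU_l=a_lU_l$ and $A\varphi U_l=b_l\varphi U_l$, where
\begin{equation}\label{ab}
a_lb_l-(a_l+b_l)\cos\theta+1=0 .
\end{equation}
This equation says that $dz$ maps the plane $\C U_l$ onto the real line spanned by $(1-\lambda a_l)U_l$. Likewise, $dz'$ maps it onto the real line spanned by $(1-\bar\lambda a_l)U_l$. The kernels of $dz$ and $dz'$ in $W^\perp$ are complementary. So the points $[z]$ and $[z']$ vary independently over two $N$-dimensional real analytic submanifolds of the sphere at infinity. Let $z(u)$ and $z'(v)$, with $u,v\in\R^N$, be analytic lifts of these submanifolds.

Introduce the covectors $w=\ip\cdot z$ and $w'=\ip\cdot{z'}$. Then $z$ and its first derivatives form a basis of $w^\perp$, while $w$ and its first derivatives form a basis of $z^\perp$. The same holds for the primed objects. Put
$$f=z\cdot w',\quad g=z'\cdot w=\bar f,\quad F=\Bigl(\frac{\partial^2\log f}{\partial u_l\,\partial v_m}\Bigr),\quad G=\Bigl(\frac{\partial^2\log g}{\partial u_l\,\partial v_m}\Bigr)=\bar F .$$
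In the bases found above, $F$ is diagonal, and its entries are nonzero real multiples of $(1-\lambda a_l)^2/(\lambda^2-1)$. So $Q=F^{-1}G$ has the eigenvalues
\begin{equation}\label{mul}
\mu_l=-\Bigl(\frac{\lambda-a_l}{1-\lambda a_l}\Bigr)^2 .
\end{equation}
Let $s=-\bar\lambda^2$. Equation \eqref{ab} gives $a_l+b_l=(a_l^2-1)/(a_l-\cos\theta)$, and hence
$$\frac{\mu_l}{s-\mu_l}=\frac{a_l+b_l-2\lambda}{4i\sin\theta}.$$
Since $H$ is constant, we conclude that
\begin{equation}\label{small}
\tr Q(s-Q)^{-1}=\kappa,\qquad\text{where $\kappa$ is constant and }\re\kappa=-N/2 .
\end{equation}

Let $\Z$ be the complex Zariski closure of the set of $1$-jets of $(z,w)$. It is irreducible, by analyticity. Replace it by a smooth Zariski open subset on which the two bases above remain bases, and on which there are regular vector fields $D_l$ with $D_lz=z_l$ and $D_lw=w_l$. These exist for the same reason as in the case $\alpha>2$. Define $\Z'$ and $D'_m$ similarly.

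On $\Z\times\Z'$ we have $F_{lm}=D_lD'_m\log f$ and $G_{lm}=D_lD'_m\log g$, and \eqref{small} holds as an identity of rational functions. Moreover, $f^{N+1}\det F$ is the determinant of the pairing between $w^\perp$ and $z'^\perp$ in the given bases. Therefore, up to nowhere vanishing factors,
$$\det F=\frac g{f^{N+1}},\qquad\det G=\frac f{g^{N+1}} .$$

Suppose that along some prime divisor $f$ and $g$ vanish to orders $j_1>j_2\ge0$. Near a general point of the divisor, let $\pi=0$ be a local equation for it. Then $F$ is the sum of a matrix with at most a simple pole and $\pi^{-2}$ times a matrix of rank at most one. So a minor of $F$ of size $j$ has a pole of order at most $j+1$. Applied to $\det F$, this gives $(N+1)j_1-j_2\le N+1$, which forces $j_1=1$ and $j_2=0$.

Then $\det F$ has a pole of order exactly $N+1$, so $F^{-1}=O(\pi)$, while $G$ is regular. Hence $Q\to0$ and $\kappa=0$, contradicting \eqref{small}. In the same way, a divisor along which $g$ vanishes to higher order than $f$ would give $Q^{-1}\to0$ and $\kappa=-N$, which is again impossible.

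Thus $f/g$ is a nowhere vanishing regular function on $\Z\times\Z'$. By a theorem of Rosenlicht \cite{rosenlicht}, such a function on a product of irreducible varieties is a product of functions on the two factors. So $F=G$, and every $\mu_l$ equals $1$. By \eqref{mul} and \eqref{ab}, the principal curvatures take only finitely many values, and are therefore constant. This completes the proof of Theorem \ref{mainCH}. \qed

\end{document}
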